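\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lk}{lk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\HFL}{\widehat{HFL}}

\title[Links of second smallest knot Floer homology]{Links of second smallest knot Floer homology via the Torres formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kim's classification of the links whose knot Floer homology has the second smallest rank. The rank hypothesis determines the shape of the multivariable Alexander polynomial, and the Torres formula then leaves only the Hopf link. The argument also recovers Ni's rank characterization of unlinks.
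\end{abstract}

\maketitle

\section{Introduction}

Several simple links are determined by the total rank of their knot Floer homology \cite{OSknot,Ras}. The unknot is the only knot of rank one \cite{OSgenus}, and Ni showed that the unlink is the only $l$-component link of rank $2^{l-1}$ \cite{NiAction}. Kim found the next value of the rank and the links that attain it \cite[Theorem 1]{Kim}. In this paper we give a simpler proof of Kim's theorem, in a form that includes Ni's. Coefficients are in $\ZZ/2\ZZ$, and ``the Hopf link'' allows either orientation.

\begin{Thm}\label{thm:main}
Let $L\subseteq S^3$ be a link of $l\geq 2$ components. Exactly one of the following holds:
\begin{enumerate}
\item $L$ is the unlink, and $\rk\HFK(L)=2^{l-1}$;
\item $L$ is the split union of the Hopf link and the $(l-2)$-component unlink, and $\rk\HFK(L)=2^l$;
\item $\rk\HFK(L)>2^l$.
\end{enumerate}
In particular, $2^l$ is the second smallest rank among $l$-component links, and it is attained only in case \textup{(2)}.
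\end{Thm}

\begin{Cor}
The Hopf link is the only $2$-component link whose knot Floer homology has rank $4$.
\end{Cor}

Kim's proof starts from the theorem of Ozsv\'ath and Szab\'o relating link Floer homology to the Thurston norm \cite{OSnorm}. For two components it goes on to use the component removal spectral sequence, the detection of fibered links \cite{NiFibered}, and the theorem of Baldwin and Vela-Vick on the next-to-top Alexander grading \cite{BVV}. For more components it proceeds by an induction based on the spectral sequence and on unlink detection. Binns and Dey obtained the cases $l=2,3$ independently, as part of a classification of links of rank at most eight that relies on an extension of the Baldwin--Vela-Vick theorem \cite{BDrank}. They later used sutured manifold techniques to extend the classification to link exteriors with other sutures \cite[Theorem 4.1]{BDclasp}; we do not consider that extension here.

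Our proof keeps the Thurston norm theorem and replaces the other ingredients just listed with a classical formula of Torres \cite{Torres}. Suppose that $L$ has no split unknotted component and has rank at most $2^l$. Then its link Floer homology has one generator at each corner of a box, say with side lengths $n_1,\dots,n_l$, and no other generators. The key observation is that this forces
\[
\Delta_L\doteq\prod_{i=1}^l\bigl(1+t_i+\dots+t_i^{n_i-1}\bigr).
\]
By the Torres formula, the Alexander polynomial of a link with three or more components vanishes at $(1,\dots,1)$, so $l=2$. The same formula gives $n_1=n_2=1$, and the Hopf link is then recognized from an annulus in its exterior.

\begin{rmk}
The reduction to links without split unknotted components, and the fact that a link Floer polytope with $2^l$ vertices is a box, are due to Kim \cite[Corollary 4.4 and Section 5]{Kim}. We prove what we need of the latter in Lemma \ref{lm:box}, using support functions in place of Minkowski sums and solid angles. Constraining the multivariable Alexander polynomial by a rank bound is a familiar step in detection results for Khovanov homology; see for example \cite{XZ,LXZ}. What is new here, as far as we know, is that the box and the Torres formula together settle every $l$ at once.
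\end{rmk}

Section 2 states the results that we quote. Section 3 determines the support of link Floer homology when the rank is small, and Section 4 proves Theorem \ref{thm:main}.

\section{Preliminary}

Let $L=L_1\cup\dots\cup L_l$ be an oriented link in $S^3$, with exterior $X$. The meridians identify $H_1(X;\RR)$ and $H^1(X;\RR)$ with $\RR^l$. We write $e_1,\dots,e_l$ for the standard basis, $\langle\cdot,\cdot\rangle$ for the standard pairing, and $\|h\|=\sum_i|h_i|$. A component is \emph{trivial} if it bounds a disk disjoint from the other components. The symbol $\doteq$ means equality up to a sign and a monomial factor.

\subsection{Properties of link Floer homology}
Link Floer homology \cite{OSlink} is a nonzero finite-dimensional vector space
\[
\HFL(L)=\bigoplus_{s\in(\frac12\ZZ)^l}\HFL(L,s),
\]
each summand of which carries a Maslov grading. Its \emph{support}
\[
S=\{s\mid \HFL(L,s)\neq0\}
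\]
satisfies $S=-S$. The total ranks of $\HFL(L)$ and $\HFK(L)$ agree \cite[Theorem 1.1]{OSlink}, and we denote both by $\rk(L)$.

The unknot $U$, the $2$-component unlink and the Hopf link have ranks $1$, $2$ and $4$. The K\"unneth formula \cite[Theorem 1.4]{OSlink}, applied to a connected sum with the $2$-component unlink, gives
\begin{equation}\label{eq:split}
\rk(L\sqcup U)=2\rk(L)
\end{equation}
for every nonempty link $L$.

\begin{thm}[Euler characteristic, {\cite[Equation (1)]{OSlink}}]\label{thm:euler}
Let $\Delta_L$ be the multivariable Alexander polynomial of $L$. Then
\[
\sum_{s}\chi\bigl(\HFL(L,s)\bigr)\,t_1^{s_1}\cdots t_l^{s_l}\doteq
\begin{cases}
\Delta_L & \text{if } l=1,\\
(t_1-1)\cdots(t_l-1)\,\Delta_L & \text{if } l\geq2.
\end{cases}
\]
\end{thm}

Let $x$ be the Thurston seminorm on $H^1(X;\RR)$ \cite{Thurston}. On an integral class $h$, it is the minimum of $\sum_j\max(0,-\chi(F_j))$ over properly embedded oriented surfaces $F$ dual to $h$, where the $F_j$ are the components of $F$.

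\begin{thm}[Thurston norm, {\cite[Theorem 1.1]{OSnorm}}]\label{thm:norm}
If $L$ has no trivial components, then for all $h\in\RR^l$,
\[
2\max_{s\in S}\langle s,h\rangle=x(h)+\|h\|.
\]
\end{thm}

\subsection{Properties of the Alexander polynomial}
A knot $K$ has $\Delta_K(1)=\pm1$. For links we use the following.

\begin{thm}[Torres formula, \cite{Torres}]\label{thm:torres}
Let $l\geq 2$ and $k_i=\lk(L_i,L_l)$. Then
\[
\Delta_L(t_1,\dots,t_{l-1},1)\doteq
\begin{cases}
\dfrac{t_1^{k_1}-1}{t_1-1}\,\Delta_{L_1}(t_1) & \text{if } l=2,\\[2ex]
\bigl(t_1^{k_1}\cdots t_{l-1}^{k_{l-1}}-1\bigr)\,\Delta_{L\setminus L_l}(t_1,\dots,t_{l-1}) & \text{if } l\geq3.
\end{cases}
\]
In particular, $\Delta_L(1,\dots,1)=0$ when $l\geq3$.
\end{thm}

\section{Shape of the support}

Put $n_i=x(e_i)+1$, which is a positive integer.

\begin{lm}\label{lm:box}
If $L$ has no trivial components and $|S|\leq 2^l$, then $S$ consists of the $2^l$ points $(\pm n_1/2,\dots,\pm n_l/2)$.
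\end{lm}

\begin{proof}
For $s\in S$, let
\[
C_s=\{h\in\RR^l\mid 2\langle s,h\rangle=x(h)+\|h\|\}.
\]
These sets are closed, and they cover $\RR^l$ by Theorem \ref{thm:norm}. If $h,h'\in C_s$, the same theorem gives
\[
x(h+h')+\|h+h'\|\geq 2\langle s,h+h'\rangle=x(h)+x(h')+\|h\|+\|h'\|.
\]
Since $x$ is subadditive, $\|h+h'\|\geq\|h\|+\|h'\|$, so $h_ih_i'\geq0$ for every $i$. Thus each $C_s$ meets at most one of the $2^l$ open orthants.

As $|S|\leq2^l$, it follows that $|S|=2^l$ and that each open orthant meets exactly one $C_s$. This $C_s$ then contains the orthant and its closure. If the orthant has signs $\epsilon_1,\dots,\epsilon_l$, we get $\epsilon_ie_i\in C_s$ for every $i$, which says that $2\epsilon_is_i=n_i$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We first record a standard way to recognize the Hopf link.

\begin{lm}\label{lm:hopf}
A $2$-component link with linking number $k=\pm1$ and $x(e_1)=x(e_2)=0$ is the Hopf link.
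\end{lm}

\begin{proof}
Let $T_i$ be the boundary torus of $X$ around $L_i$, with meridian $\mu_i$ and Seifert longitude $\lambda_i$. The boundary of a surface dual to $(p,q)$ represents $p\lambda_1-kq\mu_1$ on $T_1$ and $q\lambda_2-kp\mu_2$ on $T_2$.

Choose a surface $F$ dual to $e_1=(1,0)$ whose components all have $\chi\geq0$. Some component $A$ is dual to a class with $p\neq0$, so its boundary is homologically nontrivial on both tori. Hence $A$ is an annulus with one essential boundary circle on each torus. These circles are components of the embedded $1$-manifold $\partial F$, so they have intersection number zero with the classes $\lambda_1$ and $-k\mu_2$ that $\partial F$ represents. They are therefore a longitude of $L_1$ and a meridian of $L_2$.

Capping off the meridian, we obtain a disk bounded by $L_1$ that meets $L_2$ transversely in one point. So $L_1$ is unknotted and is a meridian of $L_2$. By symmetry $L_2$ is unknotted too, and $L$ is the Hopf link.
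\end{proof}

\begin{prop}\label{prop:main}
Let $L$ be a link of $l\geq1$ components, none of them trivial. If $\rk(L)\leq2^l$, then $L$ is the Hopf link.
\end{prop}

\begin{proof}
By Lemma \ref{lm:box}, $\HFL(L)$ has rank one at each of the points $(\pm n_1/2,\dots,\pm n_l/2)$ and vanishes elsewhere. So the left side of Theorem \ref{thm:euler} has one term for each corner of this box, with coefficient $\pm1$. If $l=1$, this makes $\Delta_L(1)$ even, which is impossible.

Hence $l\geq2$, and the Euler characteristic vanishes on setting any one variable $t_i$ equal to $1$. This means that two corners differing only in the $i$-th coordinate have opposite coefficients. The Euler characteristic is therefore $\pm\prod_i(t_i^{n_i/2}-t_i^{-n_i/2})$, and
\[
\Delta_L\doteq\prod_{i=1}^l\frac{t_i^{n_i}-1}{t_i-1}.
\]
In particular $|\Delta_L(1,\dots,1)|=n_1\cdots n_l\neq0$, so $l=2$ by Theorem \ref{thm:torres}.

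With $k=\lk(L_1,L_2)$, the Torres formula now reads
\[
n_2\,\frac{t^{n_1}-1}{t-1}\doteq\frac{t^k-1}{t-1}\,\Delta_{L_1}(t).
\]
Setting $t=1$ gives $|k|=n_1n_2$. Comparing the difference between the highest and lowest exponents on the two sides gives $|k|\leq n_1$. Thus $n_2=1$, and by symmetry $n_1=1$. So $|k|=1$ and $x(e_1)=x(e_2)=0$, and Lemma \ref{lm:hopf} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The ranks in (1) and (2) follow from \eqref{eq:split}, and they show that the three cases are mutually exclusive. Suppose that $\rk(L)\leq2^l$ and that $L$ is not the unlink. Removing trivial components, we write $L$ as the split union of an $(l-m)$-component unlink and a link $L'$ of $m\geq1$ components, none of them trivial. By \eqref{eq:split}, $\rk(L')=2^{m-l}\rk(L)\leq2^m$. So $L'$ is the Hopf link by Proposition \ref{prop:main}.
\end{proof}

\end{document}
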